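\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\textbf{A Short Construction of the Caccioppoli Ultrafunctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Caccioppoli ultrafunctions of Benci, Berselli and Grisanti are generalized
functions on a hyperreal field. They carry a pointwise integral and local
derivatives which satisfy integration by parts and the Gauss theorem. We give
a short proof that they exist. The integral is found by separating a point from
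a convex cone, and the derivatives by extending an antisymmetric bilinear form.
The proof also shows that the weights of the integral are positive, and it
supplies the boundary term needed for functions which do not vanish on the
boundary.

\noindent\textbf{Keywords}. Ultrafunctions, Non Standard Analysis, Caccioppoli
sets, positive quadrature, summation by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

Ultrafunctions are generalized functions which take hyperreal values at
hyperreal points. Benci \cite{ultra} introduced them to solve problems for
which distributions do not suffice, and it is natural to ask how much of
classical calculus they retain. Following \cite{gauss}, Benci, Berselli and
Grisanti \cite{BBG} answered this question with the space $V_\Lambda(\Omega)$
of Caccioppoli ultrafunctions. It has an integral $\sqint$, which is a weighted
sum over a hyperfinite grid, and derivatives $D_i$, with these features:
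\begin{enumerate}
\item $D_i$ is local and extends the classical derivative;
\item $\sqint D_iu\,v\,dx=-\sqint u\,D_iv\,dx$ for all ultrafunctions $u,v$;
\item a Gauss theorem holds for every measurable set, with the classical flux
in the case of a special Caccioppoli set;
\item every distribution is represented by an ultrafunction.
\end{enumerate}

These facts rest on an existence theorem (Theorem \ref{thm:main} below). Its
proof in \cite[Section 5]{BBG} cuts $\Omega$ into cells by intersecting
hyperfinitely many Caccioppoli sets, and builds two function spaces and two
dual bases on each cell. It then defines $D_i$ by a sum of fluxes over pairs of
adjacent cells, and obtains items 2 and 3 by rearranging such sums. The later
papers \cite{BLS,fine,B26} work with other base spaces or other axioms, and the
model in \cite{fine} is described by its author as very involved. We know of no
other proof of the theorem of \cite{BBG} itself.

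The proof given here has three steps.
\begin{itemize}
\item The grid and the weights are chosen first, by convexity.
\item The space is then completed with functions whose gradient is
discontinuous. These impose no new condition on $D_i$.
\item One formula defines $\sqint D_iu\,v\,dx$ for all the functions $u$ whose
derivative is prescribed. It is antisymmetric by integration by parts in $BV$,
and linear algebra extends it.
\end{itemize}
The cells are ordinary cubes, and no surface integral has to be rearranged. The
argument also settles two points left unchecked in \cite{BBG}. One is the
positivity of the weights, on which the scalar product used there depends. The
other is that $D_i$ is the classical derivative on \emph{all} the $C^1$
elements of the space; the verification in \cite{BBG} uses a formula defined on
a subspace which need not contain them all.

Several ideas come from earlier work. The direct sum over cells, and the
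extension of $D_i$ from a subspace by minus its adjoint, are from \cite{BBG}.
The passage from a positive quadrature to an antisymmetric differentiation
matrix is the principle behind the summation-by-parts operators of numerical
analysis. The closest results we know are those of Hicken, Del Rey Fern\'andez
and Zingg \cite{HDZ} for polynomials, and of Glaubitz, Klein, Nordstr\"om and
\"Offner \cite{GNO,GKNO} for spaces of $C^1$ functions. Lemma \ref{lem:quad} is
a form of Tchakaloff's theorem \cite{T}, with its usual convexity proof; see
\cite{BT,dDS}. Lemma \ref{lem:V}(c) is a case of Vol'pert's product rule
\cite{Vol}. We prove both lemmas.

The statement needs some care at $\partial\Omega$. For functions with compact
support in $\Omega$, we obtain the properties I--IV of \cite{BBG} exactly as
they are formulated there. For functions which reach $\partial\Omega$, which
\cite{BBG} also allows, those properties contradict one another as printed. We
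prove them in this case too, with the necessary corrections at the boundary
(Remark \ref{rem:compare}).

\subsection{Plan of the paper}

Sections \ref{sec:lambda} and \ref{sec:ultra} contain the definitions and three
elementary properties of Caccioppoli functions. In Section \ref{sec:calc} we
state the theorem and deduce items 1--4. Section \ref{sec:constr} contains the
proof. The examples of Section \ref{sec:ex} explain where our wording must
differ from that of \cite{BBG}.

\subsection{Notations}

Throughout, $\Omega$ and $\omega$ are open subsets of $\R^N$.
\begin{itemize}
\item $m$ is Lebesgue measure, to which ``a.e.'' refers; $\chi_E$ is the
indicator of $E$; $B_r(x)$ is an open ball.
\item $\mathscr D(\Omega)$ is the space of test functions and
$\mathscr D'(\Omega)$ that of distributions.
\item For $u\in BV=BV(\R^N)$, we write the Lebesgue decomposition of the
measure $\partial_iu$ as $\nabla_iu\,dx+\partial_i^su$.
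\item For a set $E$ of finite perimeter, $\mathbf n_E$ is the outer normal, and
$\int_{\partial E}\dots dS$ is the integral over the reduced boundary with
respect to $\mathcal H^{N-1}$.
\item $x\sim y$ means that $x-y$ is infinitesimal, $st$ is the standard part,
and $\mathfrak{mon}(x)=\{y: y\sim x\}$.
\end{itemize}

\section{$\Lambda$-theory}\label{sec:lambda}

Let $\mathfrak L$ be the family of finite subsets of the superstructure over
$\R$. Fix an ultrafilter $\mathcal U$ on $\mathfrak L$ which contains
$\{\lambda:\lambda\supseteq\mu\}$ for each $\mu\in\mathfrak L$. The
$\Lambda$-limit $\lim_{\lambda\uparrow\Lambda}x_\lambda$ of a net of objects of
bounded rank is the element of the ultrapower which the net defines. Such
limits are called \emph{internal}, and limits of finite sets are called
\emph{hyperfinite}. The limit of the constant net $x$ is denoted by $x^*$. We
omit the star on operations such as $\int$, $\partial_i$ and $\supp$.

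We need only \L o\'s's theorem, or \emph{transfer} (see \cite{K}): a statement
with bounded quantifiers holds for the limits of given nets if and only if it
holds for their terms on a set of $\mathcal U$. In particular, if
$x\in A_\lambda$ whenever $x\in\lambda$, then
$x^*\in\lim_{\lambda\uparrow\Lambda}A_\lambda$. Also,
$\lim_{\lambda\uparrow\Lambda}(1+|\lambda|)^{-1}$ is a positive infinitesimal.

\section{Ultrafunctions}\label{sec:ultra}

\subsection{Caccioppoli functions}

Fix an infinitesimal $\varrho>0$. The \emph{density} of a measurable set $E$ is
the real function
\begin{equation}\label{eq:theta}
\theta_E(x)=st\left(\frac{m(B_\varrho(x)\cap E^*)}{m(B_\varrho(x))}\right),
\qquad x\in\R^N .
\end{equation}
It equals the Lebesgue density of $E$ wherever the latter exists.

\begin{defn}
$\mathfrak C(\Omega)$ is the family of \emph{special Caccioppoli sets}: the
bounded open sets $E\subseteq\Omega$ of finite perimeter with
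$m(\partial E)=0$. The space $V(\Omega)$ of \emph{Caccioppoli functions}
consists of the finite sums
\[
u=\sum_k f_k\theta_{E_k},\qquad f_k\in C(\R^N),\quad E_k\in\mathfrak C(\Omega).
\]
Allowing only sets with $\overline{E_k}\subset\Omega$, we get a subspace
$V_c(\Omega)$.
\end{defn}

These functions are defined at every point of $\R^N$. They are bounded, have
compact support, and vanish a.e.\ outside $\Omega$. We have
$\mathscr D(\Omega)\subset V_c(\Omega)$, since $\varphi=\varphi\theta_E$ when
$E$ is a finite union of small balls covering $\supp\varphi$.

We use three textbook facts \cite[Theorems 3.59 and 3.61, Lemma 3.76, Example
3.97]{AFP}.
\begin{enumerate}[label=(F\arabic*)]
\item If $E$ has finite perimeter, then its Lebesgue density exists
$\mathcal H^{N-1}$-a.e., and
$\partial_i\chi_E=-(\mathbf e_i\cdot\mathbf n_E)\,dS$.
\item If $u\in BV$, then $\partial_iu$ vanishes on $\mathcal H^{N-1}$-null sets.
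\item A product of two bounded $BV$ functions is in $BV$.
\end{enumerate}
By (F1) and (F2), the integral $\int v\,d(\partial_iu)$ makes sense for all
$v\in V(\Omega)$ and $u\in BV$.

\begin{lem}\label{lem:V}
\begin{enumerate}[label=(\alph*)]
\item Let $g=\sum_kg_k\theta_{E_k}$, with $g_k\in C(\omega)$ and
$E_k\in\mathfrak C(\R^N)$. If $g=0$ a.e.\ in $\omega$, then $g=0$ everywhere
in $\omega$.
\item Let $Q$ run over the open cubes of a regular grid. Then
$V(\Omega)=\bigoplus_QV(\Omega\cap Q)$, and the component $u_Q$ of $u$ equals
$u\chi_Q$ a.e.
\item If $u,v\in V(\Omega)\cap BV$, then
$\int v\,d(\partial_iu)=-\int u\,d(\partial_iv)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\theta_{E_k}=\chi_{E_k}$ a.e. Hence, by continuity of the $g_k$,
the value $g(x)$ at $x\in\omega$ is the standard part of the mean of $g^*$ over
$B_\varrho(x)$. This mean is zero.

(b) By (F3), $E\cap Q\in\mathfrak C(\Omega\cap Q)$ for
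$E\in\mathfrak C(\Omega)$. By \eqref{eq:theta},
$\theta_E=\sum_Q\theta_{E\cap Q}$, a finite sum. So
$u_Q=\sum_kf_k\theta_{E_k\cap Q}$ gives a decomposition of $u$. In any
decomposition $u_Q=u\chi_Q$ a.e., so it is unique by (a) with $\omega=\R^N$.

(c) Let $\rho_r$ be smooth, radially decreasing mollifiers. By (F1), for
$\mathcal H^{N-1}$-a.e.\ $x$ the means of $v$ over $B_r(x)$ tend to $v(x)$ as
$r\to0$. So does $\rho_r*v(x)$, which is an average of such means. The same
holds for $u$. Since $\rho_r$ is even,
\[
\int(\rho_r*v)\,d(\partial_iu)=-\int u\,(\rho_r*\partial_iv)\,dx
=-\int(\rho_r*u)\,d(\partial_iv).
\]
Let $r\to0$, using (F2) and dominated convergence.
\end{proof}

\subsection{Caccioppoli spaces and the pointwise integral}

\begin{defn}[\cite{BBG}]\label{def:space}
A \emph{Caccioppoli space of ultrafunctions} is a limit
$V_\Lambda(\Omega)=\lim_{\lambda\uparrow\Lambda}V_\lambda$ such that
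\begin{enumerate}[label=(\roman*)]
\item $V_\lambda$ is an increasing net of finite dimensional subspaces of
$V(\Omega)$, with $V_\lambda\supseteq\lambda\cap V(\Omega)$;
\item there are a hyperfinite set $\Gamma$, $\Omega\subset\Gamma\subset\Omega^*$,
and an internal basis $\{\sigma_a\}_{a\in\Gamma}$ of $V_\Lambda(\Omega)$, the
\emph{$\sigma$-basis}, with $\sigma_a(b)=\delta_{ab}$ for $a,b\in\Gamma$ and
$\supp\sigma_a\subset\mathfrak{mon}(a)$.
\end{enumerate}
\end{defn}

For an internal function $g$ defined on $\Gamma$, put
\begin{equation}\label{eq:sq}
\eta_a=\int\sigma_a\,dx,\qquad
\sqint g\,dx=\sum_{a\in\Gamma}\eta_a\,g(a),\qquad
g^\circ=\sum_{a\in\Gamma}g(a)\sigma_a .
\end{equation}
We call $\sqint$ the \emph{pointwise integral}. For $u\in V_\Lambda(\Omega)$ we
have $u=u^\circ$, and therefore $\sqint u\,dx=\int u\,dx$.

\section{Differential calculus for ultrafunctions}\label{sec:calc}

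\subsection{The generalized derivative}

Let $\mathscr R(\omega)$ be the space of those $u\in V(\omega)\cap BV$ for which
$\nabla u$ has a continuous representative in $\omega$. We always use this
representative. Both the $C^1(\R^N)$ elements of $V(\omega)$ and the densities
$\theta_E$, $E\in\mathfrak C(\omega)$, belong to $\mathscr R(\omega)$.

\begin{thm}\label{thm:main}
For every nonempty open set $\Omega\subseteq\R^N$ there are a Caccioppoli space
$V_\Lambda(\Omega)$ with all $\eta_a>0$, an infinitesimal $h>0$, and internal
linear operators $D_1,\dots,D_N$ on $V_\Lambda(\Omega)$, such that the following
hold for all $a\in\Gamma$ and $u,v\in V_\Lambda(\Omega)$.
\begin{enumerate}[label=\Roman*.]
\item The supports of $\sigma_a$ and $D_i\sigma_a$ lie in $B_h(a)$.
\item If $u$ is of class $C^1$ in $B_h(a)$, then $D_iu(a)=\partial_iu(a)$. In
particular, $D_iu=(\partial_iu)^\circ$ if $u\in C^1(\R^N)^*$.
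\item $\displaystyle\sqint D_iu\,v\,dx=-\sqint u\,D_iv\,dx$.
\item If $E\in\mathfrak C(\Omega)^*$ and $\theta_E\in V_\Lambda(\Omega)$, which
is the case for every standard $E$, then
\[
\sqint D_i\theta_E\,v\,dx=-\int_{\partial E}v\,(\mathbf e_i\cdot\mathbf n_E)\,dS .
\]
\item More generally, if $u\in\mathscr R(\Omega)^*$, then
\[
\sqint D_iu\,v\,dx=\sqint\nabla_iu\,v\,dx+\int v\,d(\partial_i^su).
\]
\end{enumerate}
The same is true with $V_c(\Omega)$ in place of $V(\Omega)$ in Definition
\ref{def:space}, the sets in IV being then required to satisfy
$\overline E\subset\Omega^*$.
\end{thm}

\begin{rem}\label{rem:compare}
In \cite{BBG}, $\Omega$ is bounded, property V is absent, and two things are
worded differently.

First, the denominator in \eqref{eq:theta} is
$m(B_\varrho(x)\cap\overline\Omega^*)$. This changes no value of $\theta_E$ in
$\Omega$. Second, II asks for $D_iu=(\partial_iu)^\circ$ whenever $u$ is $C^1$
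in $\Omega^*$. Neither difference matters for $V_c(\Omega)$, whose elements
vanish near $\partial\Omega$. For $V(\Omega)$, each of these two choices leads
to a contradiction (Examples \ref{ex:II} and \ref{ex:theta}).

For $u\in V_\Lambda(\Omega)$ of class $C^1$ in $\Omega^*$, our property II gives
$D_iu(a)=\partial_iu(a)$ at all the nodes outside an infinitesimal layer along
the boundary, hence at all the points of $\Omega$. Property V describes what
happens in the layer. If the extension of $u$ by zero is in $W^{1,1}(\R^N)^*$,
then $D_iu=(\partial_iu)^\circ$ there as well. If
$\Omega\in\mathfrak C(\Omega)$ and $u=f\theta_\Omega$ with $f\in C^1(\R^N)^*$,
then
\[
\sqint D_iu\,v\,dx=\sqint\partial_if\,v\,dx
-\int_{\partial\Omega}fv\,(\mathbf e_i\cdot\mathbf n_\Omega)\,dS .
\]
\end{rem}

\subsection{Locality, the Gauss theorem and distributions}

For a measurable set $A\subseteq\Omega$ define, as in \cite{BBG},
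\[
\sqint_{\partial A}g\,dS=\sqint g\,|D\theta_A^\circ|\,dx,\qquad
\mathbf n_A^\circ=-\frac{D\theta_A^\circ}{|D\theta_A^\circ|},
\]
with $\mathbf n_A^\circ=0$ where $D\theta_A^\circ=0$.

\begin{cor}\label{cor}
\begin{enumerate}[label=(\alph*)]
\item Every point of $\supp D_iu$ is within $h$ of $\supp u$. So, if $E$ is
open and $\supp u\subset K^*$ for a compact $K\subset E$, then
$\supp D_iu\subset E^*$.
\item For every measurable $A\subseteq\Omega$ and $\phi\in V_\Lambda(\Omega)^N$,
\[
\sqint D\cdot\phi\;\theta_A^\circ\,dx=\sqint_{\partial A}\phi\cdot\mathbf n_A^\circ\,dS .
\]
\item For every $T\in\mathscr D'(\Omega)$ there is $u\in V_\Lambda(\Omega)$
with $\sqint u\varphi^*dx=\langle T,\varphi\rangle$ for all
$\varphi\in\mathscr D(\Omega)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply I to $D_iu=\sum_au(a)D_i\sigma_a$. In (b), both sides equal
$-\sqint\phi\cdot D\theta_A^\circ\,dx$, by III. For (c), note that
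$\sqint uv\,dx$ is a scalar product, since $\eta_a>0$. By transfer, it
represents the restriction of $T^*$ to the internal subspace
$V_\Lambda(\Omega)\cap\mathscr D(\Omega)^*$, which contains every $\varphi^*$.
\end{proof}

The class associated with $T$ in \cite{BBG} consists of the ultrafunctions $v$
such that $\sqint(v-u)\varphi^*dx\sim0$ for all $\varphi\in\mathscr D(\Omega)$.

\section{Construction of the Caccioppoli space}\label{sec:constr}

We work in finite dimension until the last subsection. A space $W$ of
integrable functions is called \emph{nodal} on a finite set $\Gamma$ if it has a
basis $\{\sigma_a\}_{a\in\Gamma}$ with $\sigma_a(b)=\delta_{ab}$ and
$\int\sigma_a\,dx>0$. For such a space we use the notation \eqref{eq:sq}.

\subsection{The weights}

\begin{lem}\label{lem:quad}
Let $G$ be a finite dimensional space of integrable functions
$g:\omega\to\R$, in which only the zero function vanishes a.e. Let
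$X\subset\omega$ be finite. Then there are a finite set $\Gamma$,
$X\subseteq\Gamma\subset\omega$, and numbers $\eta_a>0$ such that
\[
\int_\omega g\,dx=\sum_{a\in\Gamma}\eta_a\,g(a)\qquad\text{for all }g\in G .
\]
\end{lem}

\begin{proof}
In the dual of $G$, let $I$ be the integral, and let $C$ be the convex cone of
finite nonnegative combinations of the evaluations $e_x$, $x\in\omega$. Suppose
that $I$ is not interior to $C$. A separating hyperplane then gives a nonzero
$g\in G$ with $g\ge0$ on $\omega$ and $I(g)\le0$. Thus $g=0$ a.e., a
contradiction. Hence $I-\varepsilon\sum_{x\in X}e_x\in C$ for some
$\varepsilon>0$, which is the claim.
\end{proof}

\subsection{The $\sigma$-basis}

\begin{lem}\label{lem:nodal}
Let $F\subset V(\omega)$ be a finite dimensional space and $X\subset\omega$ a
finite set. There is a space $W$, $F\subseteq W\subset F+V_c(\omega)$, which is
nodal on a set $\Gamma$, $X\subseteq\Gamma\subset\omega$, and satisfies
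\begin{equation}\label{eq:exact}
\sqint\nabla_iu\,v\,dx=\int_\omega\nabla_iu\,v\,dx
\qquad\text{for all }u,v\in W\cap\mathscr R(\omega),\ 1\le i\le N .
\end{equation}
\end{lem}

\begin{proof}
An element of $F$ which vanishes on $\omega$ vanishes a.e.\ in $\R^N$, so it is
zero by Lemma \ref{lem:V}(a). Enlarging $X$, we may therefore assume that no
nonzero element of $F$ vanishes on $X$. Let $G$ be the space of functions on
$\omega$ spanned by $F$ and by the products $\nabla_iu\,v$, with
$u,v\in F\cap\mathscr R(\omega)$. By Lemma \ref{lem:V}(a), Lemma \ref{lem:quad}
applies to $G$. It gives $\Gamma$ and the weights $\eta_a$.

For $a\in\Gamma$, take $r>0$ so small that $m(B_r(a))<\eta_a$ and that
$\overline{B_r(a)}$ lies in $\omega$ and contains no other node. Put
\[
\tau_{a,r}(x)=\bigl(1+c\,|x-a|\bigr)\,\theta_{B_r(a)}(x),
\]
where $c=c(a,r)>0$ is chosen so that $\int\tau_{a,r}\,dx=\eta_a$. Then
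$\tau_{a,r}\in V_c(\omega)$ and $\tau_{a,r}(b)=\delta_{ab}$, so the quadrature is
exact on $\tau_{a,r}$. For fixed $a$, these infinitely many functions are
linearly independent modulo $\mathscr R(\omega)$. Indeed, for a nontrivial
combination $u$, the function $|\nabla u|$ is a positive constant just inside
the largest sphere involved, and zero outside it.

Start from $W=F$, for which the restriction map $W\to\R^\Gamma$ is injective.
If it is not onto, choose $a\in\Gamma$ whose indicator is not in its range.
Since $\dim W<\infty$, we can choose $r$ with
$\tau_{a,r}\notin W+\mathscr R(\omega)$. Adjoin $\tau_{a,r}$ to $W$. The
restriction map remains injective, and $W\cap\mathscr R(\omega)$ does not change.

After finitely many steps the restriction map is bijective, and this defines
the $\sigma_a$. The quadrature is exact on $W$, so
$\int\sigma_a\,dx=\eta_a>0$. Finally, \eqref{eq:exact} holds because
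$W\cap\mathscr R(\omega)=F\cap\mathscr R(\omega)$.
\end{proof}

\subsection{Construction of the generalized derivative}

\begin{prop}\label{prop:finite}
Let $F\subset V(\Omega)$ be a finite dimensional space, $X\subset\Omega$ a finite
set, and $h>0$ a real number. There are a space $W$,
$F\subseteq W\subset V(\Omega)$, nodal on a set $\Gamma$,
$X\subseteq\Gamma\subset\Omega$, and linear operators $D_i$ on $W$ which satisfy
I, II, III and V of Theorem \ref{thm:main}, read without stars. If
$F\subset V_c(\Omega)$, then $W\subset V_c(\Omega)$.
\end{prop}

\begin{proof}
\emph{The space.} Take a grid of open cubes of diameter $h/3$, with no point of
$X$ on a face. Call two cubes \emph{adjacent} if their closures meet. If $P$ is
adjacent to $Q$ and $a\in Q$, then $\overline P\subset B_h(a)$.

For each cube $Q$, apply Lemma \ref{lem:nodal} in $\Omega\cap Q$ to
$\{u_Q:u\in F\}$ and $X\cap Q$. We get $W_Q$ and $\Gamma_Q$. For all but
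finitely many cubes the data are trivial, and we take $W_Q=\{0\}$ and
$\Gamma_Q=\emptyset$. The elements of $W_Q$ vanish outside $\overline Q$, hence
at the nodes of the other cubes. So $W=\bigoplus_QW_Q$ contains $F$ and is
nodal on $\Gamma=\bigcup_Q\Gamma_Q$. It lies in $V_c(\Omega)$ if $F$ does,
because the $u_Q$ do.

\emph{The form.} Fix $i$, and put $S_Q=W_Q\cap\mathscr R(\Omega\cap Q)$ and
$S=\bigoplus_QS_Q$. If $u\in S$, then $u\in BV$ and $\nabla u$ is continuous in
each $\Omega\cap Q$. So we may define
\begin{equation}\label{eq:L}
L(u,v)=\sqint\nabla_iu\,v\,dx+\int v\,d(\partial_i^su),\qquad u\in S,\ v\in W .
\end{equation}
If also $v\in S$, then \eqref{eq:exact}, summed over the cubes, gives
$L(u,v)=\int v\,d(\partial_iu)$. By Lemma \ref{lem:V}(c), $L$ is antisymmetric
on $S\times S$.

Choose a complement $T_Q$ of $S_Q$ in $W_Q$. For $s,s'\in S$ and
$t,t'\in\bigoplus_QT_Q$, set
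\[
\beta(s+t,\,s'+t')=L(s,s')+L(s,t')-L(s',t).
\]
The form $\beta$ is antisymmetric on $W$ and extends $L$. If $P$ and $Q$ are not
adjacent, then $L(S_Q,W_P)=L(S_P,W_Q)=0$ by \eqref{eq:L}, and hence
$\beta(W_Q,W_P)=0$. Define
\[
D_iu=\sum_{a\in\Gamma}\frac{\beta(u,\sigma_a)}{\eta_a}\,\sigma_a,
\qquad\text{so that}\qquad \sqint D_iu\,v\,dx=\beta(u,v).
\]

\emph{The properties.} Property III is the antisymmetry of $\beta$.

If $a\in\Gamma_Q$, then $\sigma_a$ and $D_i\sigma_a$ lie in the sum of the $W_P$
with $P$ adjacent to $Q$ (including $P=Q$). This gives I.

If $u\in W\cap\mathscr R(\Omega)$, then each $u_Q$ is in $S_Q$, by Lemma
\ref{lem:V}(b) and (F3). Thus $u\in S$ and $\beta(u,v)=L(u,v)$, which is V.

Finally, let $a\in\Gamma_Q$, and let $u\in W$ be $C^1$ in $B_h(a)$. For the same
reason, $u_P\in S_P$ for each $P$ adjacent to $Q$. The sum $w\in S$ of these
components equals $u$ near $\overline Q$, so $\partial_i^sw$ has no mass on
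$\supp\sigma_a$. Therefore
\[
\eta_a\,D_iu(a)=\beta(u,\sigma_a)=\beta(w,\sigma_a)=L(w,\sigma_a)
=\eta_a\,\partial_iu(a),
\]
which is II.
\end{proof}

\subsection{Passage to the $\Lambda$-limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By recursion on $|\lambda|$, let $V_\lambda$ be a space given by Proposition
\ref{prop:finite} for
\[
F=\operatorname{span}\bigl(\lambda\cap V(\Omega)\bigr)+\sum_{\mu\subsetneq\lambda}V_\mu,
\qquad X=\lambda\cap\Omega,\qquad h=\frac1{1+|\lambda|}.
\]
This net satisfies Definition \ref{def:space}(i). Take the $\Lambda$-limits of
the spaces, nodes, bases, operators and radii. Then
$\Omega\subset\Gamma\subset\Omega^*$, the limit $h$ is infinitesimal, and
$f^*\in V_\Lambda(\Omega)$ for every $f\in V(\Omega)$. Definition
\ref{def:space}(ii), the positivity of the $\eta_a$, and I, II, III, V follow by
transfer. Property IV is V for $u=\theta_E$: by (F1),
$\nabla_i\theta_E=0$ and
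$\partial_i^s\theta_E=-(\mathbf e_i\cdot\mathbf n_E)\,dS$.

For the last assertion, use $\lambda\cap V_c(\Omega)$ in the definition of $F$.
\end{proof}

We may add to $F$ any further finite set of Caccioppoli functions depending on
$\lambda$. So IV can also be obtained for any prescribed hyperfinite subfamily
of $\mathfrak C(\Omega)^*$, such as the one used in \cite{BBG}.

\section{Some examples}\label{sec:ex}

The following examples show that the differences between our wording and that
of \cite{BBG} do not come from the method of proof.

\begin{example}\label{ex:II}
Let $\Omega=(0,1)$, $u=\theta_\Omega$ and $v=x\theta_\Omega$. Both functions are
$C^1$ in $\Omega$. If $D$ agreed with their classical derivatives at every node,
then III would give
\[
0=\sqint Du\,v\,dx=-\sqint u\,Dv\,dx=-\sqint\theta_\Omega\,dx=-1 .
\]
So some boundary term is unavoidable.
\end{example}

\begin{example}\label{ex:theta}
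Let $\Omega=(0,1)$ and $E=(0,\frac12)$. By III,
$\sqint D\theta_E\,\theta_E\,dx=0$. By IV, the same number equals
$\theta_E(0)-\theta_E(\frac12)$. Hence $\theta_E(0)$ must be $\frac12$, as in
\eqref{eq:theta}, whereas the density relative to $\overline\Omega$ gives $1$.
\end{example}

\begin{example}
The formal definition of locality in \cite{BBG} is property I. The introduction
of that paper paraphrases it as Corollary \ref{cor}(a), but without the compact
set $K$. That set cannot be omitted when the weights are positive.

Let $E$ be a ball with $\overline E\subset\Omega$, and suppose that $D_1$ maps
$Y=\{w\in V_\Lambda(\Omega):\supp w\subset E^*\}$ into itself. Take test
functions $\varphi$ and $\psi$ equal to $1$ and to $x_1$ near $\overline E$. By
II and III, for $w\in Y$,
\[
\sqint D_1w\,dx=-\sqint w\,D_1\varphi^*dx=0,\qquad
\sqint w\,dx=-\sqint\psi^*D_1w\,dx .
\]
So the integral vanishes on the range and on the kernel of $D_1|_Y$. By
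antisymmetry, these two subspaces span $Y$. But $Y$ contains test functions
with positive integral, a contradiction.
\end{example}

\end{document}
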